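\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of Age-Optimality\\ in Multihop Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedewy, Sun, and Shroff proved that, in any multihop network with exponential transmission times, preemptive Last Generated First Served (LGFS) scheduling stochastically minimizes the joint age process over all causal policies. We give a shorter proof of the full theorem. Both policies are driven by the same Poisson clocks, and one packet of the competing policy is followed along its route. The preemption rule forces LGFS to keep pace with this packet at every hop, so the theorem reduces to a single chain of inequalities. The argument has no cases, never examines a queue, and needs no separate step for policies that idle. The same chain proves the companion result for non-preemptive LGFS when every buffer holds at least one packet. An example shows that this last condition cannot be dropped.
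\end{abstract}

\section{Introduction}
A node that monitors a remote source is only as well informed as the freshest update it has received. If this update was generated at time $U(t)$, the \emph{age of information} at the node is $\Delta(t)=t-U(t)$ \cite{KYG}. A basic question is how a network should schedule its transmissions to keep the ages small.

For single-hop systems with exponential service times, preemptive Last Generated First Served (LGFS) scheduling was shown to be optimal in \cite{BSS16}. Bedewy, Sun, and Shroff \cite{BSS17} extended this to arbitrary multihop networks. Their proof couples the deliveries of LGFS with those of a work-conserving competitor and compares two state vectors by induction over all events in the network. Arrivals and deliveries each need a lemma. The delivery lemma has two cases, and the harder one examines the queue of a link on which LGFS is sending a stale packet. Policies that idle are treated in a final step. The journal version \cite{BSS19} also proceeds by induction over arrivals and deliveries, and we know of no other proof.

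Later studies computed the age in preemptive memoryless networks. In \cite{Y18}, ``fake updates'' were used to keep the servers of a line network busy, so that each server acts as a Poisson clock. General topologies were analyzed in \cite{Y21,NIA}. Closest to our argument is the work of Maranzatto and Michelen \cite{MM}, who write the age in a gossip network as an optimum over paths of successive clock ticks. Such time-respecting paths were used earlier to measure information latency in \cite{KKW}, and running several processes on common clocks is the graphical method of Harris \cite{Harris}. The age analyses in \cite{Y18,Y21,NIA,MM} concern a fixed forwarding rule and do not compare it with other schedulers.

We borrow the clocks and the paths from these works. Our observation is that optimality does not require a description of the LGFS dynamics, or their equivalence with a gossip process. A one-sided bound across one link is enough, and this bound is immediate from the preemption rule. The contributions are as follows:
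\begin{itemize}
\item We prove the main theorem of \cite{BSS17} for all topologies, buffer sizes, generation and arrival times, and causal policies (Theorem~\ref{thm1}). The comparison consists of the one-link bound \eqref{hop} and the chain \eqref{chain}. We also verify the coupling, so that only basic properties of exponential variables and Poisson processes are assumed.
\item We obtain the non-preemptive result of \cite{BSS17} from the same chain when all buffers are nonzero (Theorem~\ref{thm2}), and show that it can fail if one buffer is zero.
\end{itemize}

\section{Model and Formulation}\label{model}
\subsection{Notations and Definitions}
Vectors are compared coordinatewise, and functions of time pointwise. A set $S\subseteq\mathbb{R}^d$ is \emph{upper} if it contains every vector that dominates one of its elements. Sets and functionals are taken to be measurable, and $|A|$ is the Lebesgue measure of $A\subseteq\mathbb{R}$.

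\begin{definition}\textbf{Stochastic Ordering:} \cite{SS}
For vector-valued processes, $\mathbf{X}\leq_{\text{st}}\mathbf{Y}$ means that
\begin{equation*}
\mathbb{P}\{(\mathbf{X}(t_r))_{r=1}^k\in S\}\leq\mathbb{P}\{(\mathbf{Y}(t_r))_{r=1}^k\in S\}
\end{equation*}
for every finite list of times $t_1,\ldots,t_k$ and every upper set $S$.
\end{definition}

\subsection{Network Model}
The network is a finite directed graph $\mathcal{G}(\mathcal{V},\mathcal{L})$, possibly with cycles, and it starts empty at time $0$. There are finitely or infinitely many packets. Packet $l$ is generated at time $s_l\geq0$ and reaches the gateway, node $0$, at time $a_{l0}\geq s_l$. These times are arbitrary and do not depend on the policy. Of two packets, the one generated later is called \emph{fresher}.

Link $(i,j)$ sends one packet at a time, chosen among those that node $i$ has already received. Its buffer holds up to $B_{ij}\in\{0,1,\ldots,\infty\}$ further packets. Transmission times are independent across links and i.i.d. on each link. We write $\mathcal{I}$ for the graph, the buffer sizes, and the sequence $(s_l,a_{l0})$. All probabilities are conditional on $\mathcal{I}$.

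\subsection{Scheduling Policy}
A policy decides what each link sends and stores. It may use $\mathcal{I}$ and private randomness that is independent of the transmission times. It is \textbf{causal} if its decisions at time $t$ are a measurable function of $t$, these data, and the deliveries made so far. The set of causal policies is $\Pi$. Such a policy may idle, discard packets, and interrupt transmissions. An interrupted transmission may later be resumed, or restarted with a new independent transmission time.

A policy is \textbf{non-preemptive} if it never interrupts a transmission, and \textbf{work-conserving} if no link idles while a packet waits for it.

\subsection{Performance Metric}
With the convention $\sup\emptyset=-\infty$, let
\begin{equation*}
V_j(t)=\sup\{s_l:\text{packet $l$ has reached node $j$ by time $t$}\}.
\end{equation*}
Each node has an initial value $U_j(0^-)$, common to all policies. The age at node $j$ is
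\begin{equation}\label{age}
\Delta_j(t)=t-\max\{U_j(0^-),V_j(t)\}.
\end{equation}
The joint age process of all nodes under policy $\pi$ is $\mathbf{\Delta}_\pi$. A functional $g$ is \emph{non-decreasing} if $\mathbf{\Delta}\leq\mathbf{\Delta}'$ implies $g(\mathbf{\Delta})\leq g(\mathbf{\Delta}')$. An example is $\frac1T\int_0^Th(\Delta_j(t))\,dt$ with $h$ non-decreasing.

\section{Age-optimality Results}
\subsection{Exponential Transmission Time Distributions}
The preemptive LGFS policy \cite[Algorithm 1]{BSS17}, denoted by $P$, obeys two rules on each link $(i,j)$:
\begin{itemize}
\item[] (R1) When node $i$ receives a new packet, the link starts sending it, unless the link is already sending a packet that is at least as fresh.
\item[] (R2) A transmission is interrupted only in favor of a fresher packet.
\end{itemize}
Packets not in service wait if there is room, and after a delivery the link takes the freshest waiting packet.

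\begin{theorem}[{\cite[Theorem 1]{BSS17}}]\label{thm1}
Let the transmission times on each link $\ell$ be exponential with rate $\mu_\ell$. Then, for every $\mathcal{I}$ and every $\pi\in\Pi$,
\begin{equation}\label{st}
[\mathbf{\Delta}_P\,|\,\mathcal{I}]\leq_{\text{st}}[\mathbf{\Delta}_\pi\,|\,\mathcal{I}].
\end{equation}
Moreover, for every non-decreasing functional $g$ whose expectations exist,
\begin{equation}\label{fun}
\mathbb{E}[g(\mathbf{\Delta}_P)\,|\,\mathcal{I}]=\min_{\pi\in\Pi}\mathbb{E}[g(\mathbf{\Delta}_\pi)\,|\,\mathcal{I}].
\end{equation}
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{appA}.
\end{proof}

The proof uses nothing about $P$ beyond (R1) and (R2), so every causal policy that obeys these rules is optimal. This explains the remark in \cite{BSS19} that the handling of full buffers has no effect on the age under $P$.

\subsection{General Transmission Time Distributions}
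Without preemption, the queueing conventions matter. The following ones are used only for Theorem~\ref{thm2} and Section~\ref{example}. Every packet received at a node, including a repeated copy, is offered to all outgoing links. A link discards only the packets in excess of its buffer size. At any one instant, deliveries and arrivals take place first, then free links start transmissions, and then excess packets are discarded. Transmission times are positive, and each bounded interval contains finitely many gateway arrivals.

Let $\Pi_{npwc}$ be the set of non-preemptive work-conserving causal policies under these conventions. In the non-preemptive LGFS policy, denoted by $NP$, a free link starts its freshest waiting packet and, as in \cite{BSS19}, an overflowing buffer discards its stalest packets.

\begin{theorem}[{cf. \cite[Theorem 2]{BSS17}}]\label{thm2}
Let each link have an arbitrary transmission time distribution, and let $B_{ij}\geq1$ for all $(i,j)\in\mathcal{L}$. Then \eqref{st} and \eqref{fun} hold with $NP$ in place of $P$ and $\Pi_{npwc}$ in place of $\Pi$.
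\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{appB}.
\end{proof}

\section{A Numerical Example}\label{example}
The condition $B_{ij}\geq1$ is not stated in \cite{BSS17}, but it cannot be dropped from Theorem~\ref{thm2}. Take the line $0\to1\to2$ with $B_{01}=2$, $B_{12}=0$, and zero initial values. The transmission times are constant, equal to $4$ on $(0,1)$ and $6$ on $(1,2)$. Packets $1,2,3$ are generated at times $1,2,3$ and reach the gateway at once.

Node $1$ receives packets at times $5,9,13$. Their order is $1,3,2$ under $NP$ and $1,2,3$ under First-Come First-Served (FCFS). Link $(1,2)$ is busy from time $5$ to time $11$, so it loses the second of these packets, and it delivers the third at time $19$. For all $t\geq19$, the age at node $2$ is therefore $t-2$ under $NP$ and only $t-3$ under FCFS.

\section{Conclusion}
On common clocks, any route that another policy uses to deliver a packet also carries information at least as fresh, and at least as early, under preemptive LGFS. This fact gives the multihop age-optimality theorem of \cite{BSS17} in full. With common transmission intervals in place of clocks, it also gives the non-preemptive theorem for nonzero buffers.

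\appendices
\section{Proof of Theorem \ref{thm1}}\label{appA}
Give each link $\ell$ an independent Poisson process of rate $\mu_\ell$, its \emph{clock}, whose points are called \emph{ticks}. A policy is \emph{run on the clocks} as follows. A tick of a busy link delivers the packet being sent, a tick of an idle link passes unobserved, and there are no other deliveries. Throughout this appendix, $V_j$ refers to policy $P$ run on the clocks.

The comparison rests on the following bound.

\begin{lemma}\label{lemhop}
If $b$ is a tick of link $(i,j)$ and $a<b$, then
\begin{equation}\label{hop}
V_i(a)\leq V_j(b).
\end{equation}
\end{lemma}
\begin{proof}
Take any packet that first reaches node $i$ at a time $a'\leq a$, and let $s$ be its generation time. By (R1), just after $a'$ the link is sending a packet generated at time $s$ or later. By (R2), this remains true until the next tick of the link, which therefore delivers such a packet. That tick comes no later than $b$, so $s\leq V_j(b)$.
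\end{proof}

The next lemma is the standard fact that Poisson clocks reproduce exponential service. We include a proof for completeness.

\begin{lemma}\label{lemclock}
The age process of any $\pi\in\Pi$ has the same law on the clocks as in the model of Section~\ref{model}.
\end{lemma}
\begin{proof}
Condition on the private randomness and on the times and links of the first $k$ deliveries, the last of which occurs at time $\sigma$ (with $\sigma=0$ if $k=0$). By causality, the schedule that $\pi$ follows as long as no further delivery occurs is now deterministic. Let $A_\ell$ be the set of times at which this schedule keeps link $\ell$ busy, and let $T_\ell\in(\sigma,\infty]$ be the first time at which $\ell$ would complete a transmission under it. In both models the $T_\ell$ are independent, and
\begin{equation*}
\mathbb{P}\{T_\ell>t\}=\exp\bigl(-\mu_\ell\,|A_\ell\cap(\sigma,t]|\bigr).
\end{equation*}
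Indeed, in the original model the remaining transmission times are independent exponentials by memorylessness, and $T_\ell>t$ says that each of those on $\ell$ exceeds the service allotted to it in $(\sigma,t]$. On the clocks, the ticks after the stopping time $\sigma$ are again independent Poisson processes, and $T_\ell>t$ says that $\ell$ has no tick in $A_\ell\cap(\sigma,t]$.

The smallest $T_\ell$, if finite, gives the time and link of delivery $k+1$. By induction on $k$, the sequence of deliveries has the same law in both models. Together with the private randomness, this sequence determines the ages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Run $P$ and $\pi$ on the same clocks. Suppose that, under $\pi$, a packet generated at time $s$ has reached node $j$ by time $t$. It got there by visiting nodes $0=i_0,i_1,\ldots,i_m=j$ at times $t_0<t_1<\cdots<t_m\leq t$, where $t_0$ is its arrival time from the source and $t_r$ is a tick of $(i_{r-1},i_r)$ for $r\geq1$. The arrival at time $t_0$ also occurs under $P$, so Lemma~\ref{lemhop} gives
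\begin{equation}\label{chain}
s\leq V_{i_0}(t_0)\leq V_{i_1}(t_1)\leq\cdots\leq V_{i_m}(t_m)\leq V_j(t).
\end{equation}
This holds for every such packet, node, and time. Hence $\mathbf{\Delta}_P\leq\mathbf{\Delta}_\pi$ almost surely, by \eqref{age}.

By Lemma~\ref{lemclock}, both processes have their correct laws. Applying the indicator of an upper set and taking expectations yields \eqref{st}. Applying $g$ instead, and noting that $P\in\Pi$, yields \eqref{fun}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{appB}
Fix $\pi\in\Pi_{npwc}$, and give the $k$-th transmission on each link the same duration under $NP$ and $\pi$. The durations on a link are i.i.d. and are not revealed in advance, so each run has its correct law. Their sum diverges almost surely, so each bounded interval contains finitely many events.

Under either policy, the number of packets at link $(i,j)$ rises by one with each reception at node $i$, falls by one with each delivery over the link, and is capped at $B_{ij}+1$. A transmission starts exactly when the link is free and this number is positive. These rules do not involve the identities of the packets. Hence the two runs have the same transmission intervals on every link. In this appendix, $V_j$ refers to $NP$.

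\begin{lemma}\label{lemnp}
If a transmission on link $(i,j)$ starts at time $\tau$ and ends at time $b$, then $V_i(\tau)\leq V_j(b)$.
\end{lemma}
\begin{proof}
Let $x=V_i(\tau)$. If $NP$ started a packet with generation time $x$ on this link before $\tau$, that packet has been delivered by time $\tau$. Otherwise, such a packet is still waiting at time $\tau$, because nothing fresher has reached node $i$ and an overflow keeps the $B_{ij}\geq1$ freshest waiting packets. Then $NP$ starts a packet with generation time $x$ at $\tau$ and delivers it at $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Follow a packet under $\pi$ as in Appendix~\ref{appA}. Its $r$-th hop is a transmission that starts at some time $\tau_r\geq t_{r-1}$ and ends at $t_r$. By Lemma~\ref{lemnp},
\begin{equation*}
V_{i_{r-1}}(t_{r-1})\leq V_{i_{r-1}}(\tau_r)\leq V_{i_r}(t_r).
\end{equation*}
Thus \eqref{chain} holds again, and $\mathbf{\Delta}_{NP}\leq\mathbf{\Delta}_\pi$ almost surely. Both conclusions follow as before.
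\end{proof}

\end{document}
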